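\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tn}{\tilde{\nu}}
\newcommand{\ub}{\bar{u}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Inviscid Limit for Stochastic Second-Grade Fluids\\
with $\nu=o(\alpha)$ and Arbitrary Vanishing Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the second-grade fluid equations with elastic length $\alpha$, viscosity $\nu$, transport noise of intensity $\tn$ and no-slip boundary conditions in a smooth, bounded, simply connected planar domain. We prove that the solutions converge to the Euler solution, in $L^2$ and uniformly in time, whenever $\alpha\to0$, $\nu/\alpha\to0$ and $\tn\to0$. The Euler datum only needs bounded vorticity. Convergence was known for $\nu,\tn=O(\alpha^2)$ and, without noise, for $\nu=o(\alpha^{4/3})$. For regular, well-prepared data the mean square error is $O(\alpha+\nu/\alpha+\tn)$, and in the energy norm the terms $\alpha$ and $\tn$ are optimal. We also show that Kato's criterion characterizes convergence for all relative sizes of the three vanishing parameters.
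\end{abstract}

\section{Introduction}

A fluid of second grade is a viscoelastic fluid described by a viscosity $\nu\ge0$ and an elastic length $\alpha>0$, see \cite{DF}. In a planar domain $D$ with no-slip walls its velocity solves
\begin{equation}\label{det}
\begin{cases}
\partial_t v=\nu\Delta u-\curl(v)\times u+\nabla p,\\
v=u-\alpha^2\Delta u,\qquad \dv u=0,\\
u|_{\partial D}=0,\qquad u(0)=u_0 .
\end{cases}
\end{equation}
Global well-posedness goes back to \cite{CO}. For $\alpha=0$ these are the Navier-Stokes equations, whose convergence to the Euler equations as $\nu\to0$ is an open problem. The known results on that problem are of two kinds.
\begin{enumerate}
\item Unconditional results hold for special data, such as analytic data \cite{SC} or data whose vorticity vanishes near the wall \cite{Mae}.
\item Conditional results assume something about the viscous solution. The model is Kato's theorem \cite{Kato}: convergence is equivalent to the vanishing of the dissipation in a boundary strip of width proportional to $\nu$. Criteria involving the vorticity at the wall are given in \cite{BT,Kel}, and a stochastic version of Kato's theorem in \cite{LuoNS}.
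\end{enumerate}

Elasticity makes the limit more tractable. Lopes Filho, Nussenzveig Lopes, Titi and Zang proved convergence to $H^3$ Euler solutions, first for the Euler-$\alpha$ equations ($\nu=0$) in \cite{LNTZ1} and then for $\nu=O(\alpha^2)$ in \cite{LNTZ2}. The second paper also gives Kato-type criteria for $\alpha^2\ll\nu=O(\alpha^{6/5})$ and for $\alpha=O(\nu^{3/2})$, and leaves the range in between open. You and Zang \cite{YZ} obtained convergence for $\nu=o(\alpha^{4/3})$, with squared error of order $\alpha^{2/3}+\nu\alpha^{-4/3}$. They work in an exterior domain and point out that their method applies to bounded ones. To our knowledge this is the largest range known for general data; radial flows are treated in \cite{SZ}. Busuioc and Iftimie \cite{BI} reached less regular Euler solutions, including those of Yudovich, assuming that $\curl v(0)$ is bounded uniformly in $\alpha$ and that $\nu$ is zero or slightly smaller than $\alpha^2$.

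The stochastic problem was introduced by Luongo \cite{Luo}, whose paper is our starting point. He added to \eqref{det} a transport noise of intensity $\tn$, proved well-posedness, and established the inviscid limit for $\nu=O(\alpha^2)$ and $\tn=O(\alpha^2)$. Large deviations for additive noise were later studied in \cite{BL}.

We keep the equation and the noise coefficients of \cite{Luo} and weaken four hypotheses of its main theorem.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
 & \cite[Theorem 9]{Luo} & Theorem \ref{main}\\ \hline
viscosity & $\nu=O(\alpha^2)$ & $\nu=o(\alpha)$\\
noise intensity & $\tn=O(\alpha^2)$ & $\tn=o(1)$\\
Euler datum & $\ub_0\in H^3$ & $\curl\ub_0\in L^\infty$\\
approximating data & $\E\|u_0^\alpha\|_{H^3}^2=O(\alpha^{-6})$ & $\E\|u_0^\alpha\|_{H^3}^2=o(\alpha^{-10})$
\end{tabular}
\end{center}
Already for $\tn=0$ this improves the range of \cite{YZ}, and Theorem \ref{rate} improves the rate. When $\nu/\alpha$ does not tend to zero we prove that Kato's condition is necessary and sufficient. Together, these results cover the range left open in \cite{LNTZ2}.

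As in \cite{LNTZ1,LNTZ2,Luo}, the proof rests on a relative energy identity. Its only difficult term is the vorticity at the wall. We estimate this term by a trace inequality in which the potential vorticity $q=\curl v$ appears with the power $1/4$. We then bound $q$ by the elastic energy and the dissipation, both of which are part of the error being estimated. For $\tn\gg\alpha^2$ this step needs a cancellation between the It\^o corrector and the quadratic variation. The resulting bound on $q$ loses a power of $\alpha$, but the exponent $1/4$ makes the loss harmless.

Section \ref{sec:results} contains the setting and the statements. Section \ref{sec:prelim} collects estimates at fixed time, and Section \ref{sec:energy} the energy estimates. The main results are proved in Section \ref{sec:proof}. Additive noise is treated in Section \ref{sec:add}.

\section{Main Results}\label{sec:results}

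The next two hypotheses are in force throughout the paper.

\begin{hypothesis}\label{H1}\leavevmode
\begin{itemize}
\item $T\in(0,\infty)$, and $D\subset\mathbb R^2$ is a smooth, bounded, simply connected domain.
\item $(\Omega,\mathcal F,\mathcal F_t,\mathbb P)$ is a filtered probability space satisfying the usual conditions.
\item $\alpha\in(0,1]$ and $\nu,\tn\in[0,1]$.
\end{itemize}
\end{hypothesis}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(D)$. We set $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\curl=\nabla^\perp\cdot$, and
\[
\rho(x)=\operatorname{dist}(x,\partial D),\qquad \Gamma_\delta=\{x\in D:\rho(x)<\delta\}.
\]
With $n$ the outer normal, let
\[
H=\{f\in L^2(D;\mathbb R^2):\dv f=0,\ f\cdot n|_{\partial D}=0\},\qquad V=H\cap H^1_0,\qquad W=V\cap H^3 ,
\]
and $\|u\|_V^2=\|u\|^2+\alpha^2\|\nabla u\|^2$. Let $P$ be the orthogonal projection onto $H$ and $A=P\Delta$ the Stokes operator, with domain $V\cap H^2$. We put
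\[
R=(I-\alpha^2A)^{-1},\qquad Qw=\curl(w-\alpha^2\Delta w).
\]
For a field called $u$ we always write $\omega=\curl u$, $v=u-\alpha^2\Delta u$ and $q=Qu$. Recall that $\|\omega\|=\|\nabla u\|$ on $V$.

\begin{hypothesis}\label{H2}\leavevmode
\begin{itemize}
\item $\{W^k\}_{k\in K}$ is an at most countable family of independent real $\mathcal F_t$-Brownian motions.
\item The fields $\sigma_k\in W^{1,\infty}\cap V$ do not depend on $\alpha,\nu,\tn$, and $s_k=\|\sigma_k\|_{W^{1,\infty}}$ satisfies $\sum_k s_k^2<\infty$.
\item $u_0^\alpha$ is $\mathcal F_0$-measurable and belongs to $L^p(\Omega;W)$ for every $p<\infty$.
\end{itemize}
\end{hypothesis}

We perturb the first equation of \eqref{det} by $\sqrt{\tn}\sum_k\sigma_k\cdot\nabla u\circ dW^k$ and project onto $H$. With
\[
G_ku=P(\sigma_k\cdot\nabla u),\qquad F=\frac12\sum_kG_kRG_k,
\]
the It\^o form of the resulting equation is
\begin{equation}\label{spde}
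d(Pv)=\big(\nu Au-P(qu^\perp)+\tn Fu\big)\,dt+\sqrt{\tn}\sum_kG_ku\,dW^k,\qquad u(0)=u_0^\alpha .
\end{equation}

\begin{definition}\label{def}
A solution of \eqref{spde} is a progressively measurable process $u$ with weakly continuous paths in $W$, belonging to $L^p(\Omega;L^\infty(0,T;W))$ for all $p<\infty$, such that almost surely, for all $t\in[0,T]$ and $\phi\in W$,
\[
\la u(t)-u^\alpha_0,\phi\ra_V+\int_0^t\big(\nu\la\nabla u,\nabla\phi\ra+\la qu^\perp,\phi\ra\big)ds
=\tn\int_0^t\la Fu,\phi\ra\,ds+\sqrt{\tn}\sum_k\int_0^t\la G_ku,\phi\ra\,dW^k .
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 4 and Remark 12]{Luo}}]\label{wp}
Equation \eqref{spde} has exactly one solution $u^\alpha$. Its paths are continuous in $V$.
\end{theorem}

For the inviscid limit, $\nu$ and $\tn$ are functions of $\alpha$. All limits may equally be taken along a sequence $\alpha_n\to0$.

\begin{hypothesis}\label{H3}\leavevmode
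\begin{itemize}
\item $\nu\to0$ and $\tn\to0$ as $\alpha\to0$.
\item $\ub_0\in H$ is deterministic and $\curl\ub_0\in L^\infty(D)$.
\item As $\alpha\to0$,
\begin{equation}\label{data}
I^\alpha:=\E\|u_0^\alpha-\ub_0\|^2+\alpha^2\E\|\nabla u_0^\alpha\|^2+\big(\alpha^{10}\E\|u_0^\alpha\|_{H^3}^2\big)^{1/5}\longrightarrow0 .
\end{equation}
\end{itemize}
\end{hypothesis}

The limit system is
\begin{equation}\label{euler}
\partial_t\ub+P(\ub\cdot\nabla\ub)=0,\qquad \ub(t)\in H,\qquad \ub(0)=\ub_0 .
\end{equation}
We use three classical facts about it. They come, in this order, from \cite{Yud}, from \cite{KL}, and from \cite[Theorem 2.1 and Proposition 2.2]{KS}.

\begin{theorem}\label{thm:euler}
Let $\ub_0\in H$ and $\bar\omega_0=\curl\ub_0$, and suppose $\|\bar\omega_0\|_{L^\infty}\le m$ for some $m>0$.
\begin{enumerate}
\item Problem \eqref{euler} has a unique solution $\ub\in C([0,T];H)$ with bounded vorticity. It belongs to $L^\infty(0,T;W^{1,p})$ for all $p<\infty$, and $\|\ub(t)\|=\|\ub_0\|$, $\|\curl\ub(t)\|_{L^\infty}\le m$ for all $t$.
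\item If $\ub_0\in H^3$, then $\ub\in C([0,T];H^3)\cap C^1([0,T];H^2)$.
\item If $\bar\omega_0\in C^\infty(\overline D)$, then, with $C_D$ depending only on $D$,
\[
\|\nabla\ub(t)\|_{L^\infty}\le C_D\,m\,e^{C_Dmt}\big(1+\log(1+\|\nabla\bar\omega_0\|_{L^\infty}/m)\big).
\]
\end{enumerate}
\end{theorem}

We measure the error by
\[
Z^\alpha=\E\Big[\sup_{t\in[0,T]}\big(\|u^\alpha(t)-\ub(t)\|^2+\alpha^2\|\nabla u^\alpha(t)\|^2\big)+\nu\int_0^T\|\nabla u^\alpha\|^2dt\Big].
\]
Our main result is the following.

\begin{theorem}\label{main}
Assume Hypothesis \ref{H3} and $\nu=o(\alpha)$. Then $Z^\alpha\to0$. In particular,
\begin{equation}\label{conv}
\lim_{\alpha\to0}\E\Big[\sup_{t\in[0,T]}\|u^\alpha(t)-\ub(t)\|^2\Big]=0 .
\end{equation}
\end{theorem}

For regular Euler data there is an estimate valid for all values of the parameters.

\begin{theorem}\label{rate}
Let $\ub_0\in H\cap H^3$ and let $I^\alpha$ be the quantity in \eqref{data}. There is a constant $C$, depending only on $D$, $T$, $\ub_0$ and $\sum_ks_k^2$, such that for all $\alpha\in(0,1]$ and $\nu,\tn\in[0,1]$
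\[
Z^\alpha\le C\Big(I^\alpha+\alpha+\frac\nu\alpha+\tn\Big).
\]
\end{theorem}

Without any relation between $\nu$ and $\alpha$ we obtain Kato's criterion.

\begin{theorem}\label{kato}
Assume Hypothesis \ref{H3} and fix $c>0$. Then \eqref{conv}, the convergence $Z^\alpha\to0$, and the condition
\begin{equation}\label{katocond}
\lim_{\alpha\to0}\ \nu\,\E\int_0^T\|\nabla u^\alpha\|^2_{L^2(\Gamma_{c\nu})}\,dt=0
\end{equation}
are equivalent.
\end{theorem}

The last statement concerns the sharpness of Theorem \ref{rate}.

\begin{proposition}\label{sharp}
Let $\ub_0\in H\cap H^3$. For small $\alpha$ the following hold, with constants independent of $\alpha,\nu,\tn$.
\begin{enumerate}
\item If $u_0^\alpha=R\ub_0$, then $I^\alpha\le C\alpha$.
\item If $\ub_0$ does not vanish identically on $\partial D$, then $\alpha\le CZ^\alpha$.
\item If $G_k\ub_0\ne0$ for some $k$, then $\tn\le C(Z^\alpha+\alpha^4+\nu^2)$.
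\end{enumerate}
If all three assumptions hold and $\nu\le\alpha^2$, then $C^{-1}(\alpha+\tn)\le Z^\alpha\le C(\alpha+\tn)$.
\end{proposition}

\begin{remark}
The assumption $\tn\to0$ cannot be dropped. Under \eqref{data}, the convergence \eqref{conv} implies $Z^\alpha\to0$ whatever $\tn\in[0,1]$ is; this is the first step in the proof of Theorem \ref{kato}. In the situation of Proposition \ref{sharp}(3), with $\nu\to0$, it therefore forces $\tn\to0$.
\end{remark}

\begin{remark}
We do not know whether \eqref{katocond} always holds when $\nu/\alpha\not\to0$, and we do not claim that the term $\nu/\alpha$ in Theorem \ref{rate} is optimal. The condition $\nu=o(\alpha)$ says that the elastic layer is thicker than Kato's strip. The same threshold appears for the Navier-Stokes equations with Navier friction, with the slip length in place of $\alpha$, see \cite{Pad,MP}. That analogy suggested our treatment of the wall term.
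\end{remark}

From now on $C$ denotes constants that depend only on $D$, $T$ and $\sum_ks_k^2$. Further dependences are shown by subscripts or stated explicitly. No constant depends on $\alpha,\nu,\tn$. We write $u,u_0,Z$ for $u^\alpha,u_0^\alpha,Z^\alpha$, and $q_0=Qu_0$. Suprema in time are over $[0,T]$ unless indicated.

\section{Preliminaries}\label{sec:prelim}

We recall from \cite{Tem} that $P$ is bounded on $H^1$, that $\|w\|_{H^2}\le C\|Aw\|$ on $V\cap H^2$, and that $R$ maps $H\cap H^1$ into $W$. The operator $R$ is self-adjoint on $H$, and the spectral theorem gives
\begin{equation}\label{res}
\|Rf\|\le\|f\|,\qquad\alpha\|\nabla Rf\|\le\|f\|,\qquad\alpha^2\|Rf\|_{H^2}\le C\|f\|\qquad(f\in H).
\end{equation}
Since $I-P$ takes values in gradients, $\curl Pf=\curl f$. In particular
\begin{equation}\label{QR}
QRf=\curl f\qquad(f\in H\cap H^1).
\end{equation}
We shall also use the trace inequality
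\begin{equation}\label{trace}
\|f\|_{L^2(\partial D)}^2\le C\|f\|\,\|f\|_{H^1}.
\end{equation}

\subsection{The Wall Vorticity and the Nonlinear Term}

For $u\in W$ set
\[
\beta(u)=\alpha^{-1/2}\big(\|\omega\|+\|\omega\|^{3/4}\|q\|^{1/4}\big).
\]

\begin{lemma}\label{lem:wall}
For $u\in W$ and $\phi\in H^1(D;\mathbb R^2)$,
\begin{align}
\alpha^2\|u\|_{H^2}^2&\le C\|\omega\|(\|\omega\|+\|q\|),\label{H2bound}\\
|\la\Delta u,\phi\ra|&\le C\beta(u)\|\phi\|_{H^1}.\label{wall}
\end{align}
\end{lemma}

\begin{proof}
As $D$ is simply connected, $u=\nabla^\perp\psi$ with $\psi\in H^2_0\cap H^4$. We have $\Delta^2\psi=\Delta\omega=\alpha^{-2}(\omega-q)$. Elliptic regularity for the Dirichlet problem for $\Delta^2$ gives
\begin{equation}\label{H3bound}
\alpha^2\|u\|_{H^3}\le C(\|\omega\|+\|q\|).
\end{equation}
Then \eqref{H2bound} follows from $\|u\|_{H^2}^2\le C\|u\|_{H^1}\|u\|_{H^3}$ and Poincar\'e's inequality. Next, $\Delta u=\nabla^\perp\omega$, so
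\[
\la\Delta u,\phi\ra=-\la\omega,\curl\phi\ra+\int_{\partial D}\omega\,\phi\cdot n^\perp .
\]
By \eqref{trace} and \eqref{H2bound}, $\|\omega\|_{L^2(\partial D)}^2\le C\alpha^{-1}\|\omega\|^{3/2}(\|\omega\|+\|q\|)^{1/2}\le C\beta(u)^2$. Since also $\|\omega\|\le\beta(u)$, we obtain \eqref{wall}.
\end{proof}

The nonlinear term can be tested against fields that are merely tangent to the boundary. This observation is due to \cite{LNTZ1}. We need it in the following form.

\begin{lemma}\label{lem:nl}
For $u\in W$ and $\phi\in H\cap H^3$,
\[
\la qu^\perp,\phi\ra=-\la u,u\cdot\nabla\phi\ra-\alpha^2\cN(u,\phi),
\]
where $\cN(u,\phi)=\sum_j\la\partial_ju,\ \partial_ju\cdot\nabla\phi+u\cdot\nabla\partial_j\phi-\partial_j\phi\cdot\nabla u\ra$. Moreover,
\begin{gather}
|\cN(u,\phi)|\le\int_D\big(2|\nabla\phi||\nabla u|^2+|\nabla^2\phi||u||\nabla u|\big)dx,\label{N1}\\
\int_D|\nabla^2\phi||u||\nabla u|\,dx\le C\|\phi\|_{H^3}\|u\|^{1/2}\|\nabla u\|^{3/2}.\label{N2}
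\end{gather}
\end{lemma}

\begin{proof}
From $\omega u^\perp=u\cdot\nabla u-\nabla|u|^2/2$ we get $\la\omega u^\perp,\phi\ra=-\la u,u\cdot\nabla\phi\ra$. Let $g=u^\perp\cdot\phi$. Both fields are divergence free, so $\nabla^\perp g=u\cdot\nabla\phi-\phi\cdot\nabla u$. On $\partial D$ we have $u=0$ and $\phi\cdot\nabla$ is a tangential derivative. Hence $g$ and $\nabla^\perp g$ vanish there, and
\[
\la\Delta\omega,g\ra=-\la\nabla^\perp\omega,\nabla^\perp g\ra=-\la\Delta u,\nabla^\perp g\ra
=\sum_j\la\partial_ju,\partial_j(u\cdot\nabla\phi-\phi\cdot\nabla u)\ra .
\]
The right-hand side equals $\cN(u,\phi)$ because $\la\partial_ju,\phi\cdot\nabla\partial_ju\ra=0$. This proves the identity, and \eqref{N1} is immediate. Finally, \eqref{N2} follows from H\"older's inequality, the embedding $H^1\subset L^4$ and Ladyzhenskaya's inequality.
\end{proof}

\subsection{The Noise Operators}

Since $\sigma_k\in W^{1,\infty}\cap V$, we have
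\begin{equation}\label{skew}
|\sigma_k|\le Cs_k\rho,\qquad \la G_kf,g\ra=-\la f,G_kg\ra\quad(f,g\in H\cap H^1).
\end{equation}
The weight $\rho$ suppresses the boundary layer created by $R$. This gives a bound on the It\^o corrector that is uniform in $\alpha$.

\begin{lemma}\label{lem:F}
For $u\in V$ and $\phi\in H\cap H^2$,
\[
|\la Fu,\phi\ra|\le C\|u\|\big(\|\rho\nabla\phi\|+\|\rho^2\nabla^2\phi\|\big).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{weighted}
\|\rho\nabla Rf\|\le C\big(\|f\|+\|\rho\curl f\|\big)\qquad(f\in H\cap H^1).
\end{equation}
Let $w=Rf$ and $\zeta=\curl w$. By \eqref{QR}, $\zeta-\alpha^2\Delta\zeta=\curl f$. We test this equation with $\rho^2\zeta\in H^1_0$. Since $\nabla\zeta\cdot\nabla(\rho^2\zeta)=|\nabla(\rho\zeta)|^2-\zeta^2|\nabla\rho|^2$ and $|\nabla\rho|\le1$, we find
\[
\|\rho\zeta\|^2\le\|\rho\curl f\|\,\|\rho\zeta\|+\alpha^2\|\zeta\|^2 .
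\]
By \eqref{res}, this gives $\|\rho\zeta\|\le\|\rho\curl f\|+\|f\|$. As $\rho w\in H_0^1$,
\[
\|\nabla(\rho w)\|^2=\|\dv(\rho w)\|^2+\|\curl(\rho w)\|^2\le C(\|w\|^2+\|\rho\zeta\|^2),
\]
and \eqref{weighted} follows.

By \eqref{skew} and the symmetry of $R$,
\[
|\la G_kRG_ku,\phi\ra|=|\la u,G_kRG_k\phi\ra|\le Cs_k\|u\|\,\|\rho\nabla RG_k\phi\| .
\]
We apply \eqref{weighted} to $f=G_k\phi$, for which $\|f\|\le Cs_k\|\rho\nabla\phi\|$ and $|\curl f|\le Cs_k(|\nabla\phi|+\rho|\nabla^2\phi|)$. Summing over $k$ concludes the proof.
\end{proof}

The action of the noise on $\|q\|^2$ is described by the symmetric forms
\[
S_k(u,w)=\la\curl G_ku,Qw\ra+\la\curl G_kw,Qu\ra\qquad(u,w\in W).
\]
Cancellation of the top-order terms in such expressions is a familiar feature of transport noise, see for instance \cite{CFH}. Here the noise transports $u$ rather than $v$, and we need the precise dependence on $\alpha$.

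\begin{lemma}\label{lem:S}
For $u\in W$,
\[
|S_k(u,u)|\le Cs_k\|\omega\|(\|\omega\|+\|q\|),\qquad
|S_k(u,RG_ku)|\le\frac{Cs_k^2}{\alpha}\|\omega\|(\|\omega\|+\|q\|).
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_k$, with components $\sigma^i$. Let $w\in W$ and $\zeta=\curl w$. We have
\[
\curl G_ku=\sigma\cdot\nabla\omega+r(u),\qquad r(u)=\partial_1\sigma\cdot\nabla u_2-\partial_2\sigma\cdot\nabla u_1,\qquad\|r(u)\|\le Cs_k\|\omega\|,
\]
and likewise for $w$. Clearly $\la\sigma\cdot\nabla\omega,\zeta\ra+\la\sigma\cdot\nabla\zeta,\omega\ra=0$. The functions $\sigma\cdot\nabla\omega$ and $\sigma\cdot\nabla\zeta$ belong to $H^1_0$, so
\[
-\la\sigma\cdot\nabla\omega,\Delta\zeta\ra-\la\sigma\cdot\nabla\zeta,\Delta\omega\ra
=\sum_{i,j}\int_D(\partial_i\sigma^j+\partial_j\sigma^i)\,\partial_i\omega\,\partial_j\zeta\,dx+\int_D\sigma\cdot\nabla(\nabla\omega\cdot\nabla\zeta)\,dx .
\]
The last integral is zero. Therefore
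\begin{equation}\label{Sbil}
|S_k(u,w)|\le Cs_k\big(\alpha^2\|\nabla\omega\|\|\nabla\zeta\|+\|\omega\|\|Qw\|+\|\zeta\|\|q\|\big).
\end{equation}
Taking $w=u$ and using \eqref{H2bound} gives the first claim. For $w=RG_ku$, relations \eqref{res} and \eqref{QR} yield
\[
\alpha^2\|\nabla\zeta\|\le Cs_k\|\omega\|,\qquad\|Qw\|\le Cs_k\|u\|_{H^2},\qquad\alpha\|\zeta\|\le Cs_k\|\omega\| .
\]
So \eqref{Sbil} is at most $Cs_k^2\|\omega\|(\|u\|_{H^2}+\alpha^{-1}\|q\|)$. By \eqref{H2bound}, $\|u\|_{H^2}\le C\alpha^{-1}(\|\omega\|+\|q\|)$, which proves the second claim.
\end{proof}

Both bounds are linear in $\|q\|$. For this reason the large factor $1/\alpha$ will never enter an exponential.

\section{Energy Estimates}\label{sec:energy}

The solution takes values in $W$, so every integrand in \eqref{spde} takes values in $H$. Since $W$ is dense in $H$, equation \eqref{spde} holds as an identity between continuous $H$-valued semimartingales. The first formula below is the energy equality of \cite[Section 4]{Luo}.

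\begin{lemma}\label{lem:ito}
Let $\lambda=\nu/\alpha^2$. Almost surely, on $[0,T]$,
\begin{gather}
\|u(t)\|_V^2+2\nu\int_0^t\|\nabla u\|^2ds=\|u_0\|_V^2,\label{energy}\\
d\|q\|^2=\Big(2\lambda\la\omega-q,q\ra+\tn\sum_kS_k(u,RG_ku)\Big)dt+\sqrt{\tn}\sum_kS_k(u,u)\,dW^k.\label{enstrophy}
\end{gather}
\end{lemma}

\begin{proof}
We apply It\^o's formula to $\|u\|_V^2=\la RPv,Pv\ra$. We have $\la qu^\perp,u\ra=0$ and, by \eqref{skew}, $\la G_ku,u\ra=0$ and $2\la Fu,u\ra=-\sum_k\la RG_ku,G_ku\ra$. The last term cancels the quadratic variation, and \eqref{energy} follows.

Next we test \eqref{spde} with $\nabla^\perp\varphi$, where $\varphi\in C_c^\infty(D)$. This gives
\begin{equation}\label{qeq}
d\la q,\varphi\ra=\big(\la qu,\nabla\varphi\ra+\la f,\varphi\ra\big)dt+\sum_k\la g_k,\varphi\ra\,dW^k,
\end{equation}
with $f=\lambda(\omega-q)+\tn\curl Fu$ and $g_k=\sqrt{\tn}\curl G_ku$. For fixed $\alpha$, the quantities $\|f\|$, $(\sum_k\|g_k\|^2)^{1/2}$, $\|q\|$ and $\|\nabla u\|_{L^\infty}$ are bounded by a multiple of $\sup_t\|u\|_{H^3}$, which has finite moments of all orders. This provides the domination for the two limits below.

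Extend $u,q,f,g_k$ by zero. Then $u$ is Lipschitz and divergence free on $\mathbb R^2$. Choose $\chi_\delta\in C_c^\infty(D;[0,1])$ equal to $1$ on $D\setminus\Gamma_\delta$, with $|\nabla\chi_\delta|\le C/\delta$. Then $|u\cdot\nabla\chi_\delta|\le C\|\nabla u\|_{L^\infty}1_{\Gamma_\delta}$. Inserting $\chi_\delta\varphi$ in \eqref{qeq} and letting $\delta\to0$, we see that \eqref{qeq} holds for all $\varphi\in C_c^\infty(\mathbb R^2)$.

Let $j_\eta$ be a standard even mollifier and $q_\eta=j_\eta*q$. In $L^2(\mathbb R^2)$,
\[
dq_\eta+u\cdot\nabla q_\eta\,dt=(j_\eta*f+c_\eta)\,dt+\sum_kj_\eta*g_k\,dW^k,\qquad c_\eta=u\cdot\nabla q_\eta-j_\eta*\dv(uq).
\]
By the commutator lemma of Friedrichs and DiPerna-Lions \cite[Lemma II.1]{DL}, at each time $\|c_\eta\|_{L^2(\mathbb R^2)}\le C\|\nabla u\|_{L^\infty}\|q\|$ and $c_\eta\to0$ in $L^2(\mathbb R^2)$. We apply It\^o's formula to $\|q_\eta\|_{L^2(\mathbb R^2)}^2$, where the transport term drops out, and let $\eta\to0$. The squared norms converge for every $t$, and the integrals converge in probability uniformly in $t$. Hence
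\[
d\|q\|^2=\Big(2\la f,q\ra+\sum_k\|g_k\|^2\Big)dt+2\sum_k\la g_k,q\ra\,dW^k .
\]
This is \eqref{enstrophy}, because by \eqref{QR} we have $S_k(u,RG_ku)=\|\curl G_ku\|^2+\la\curl G_kRG_ku,q\ra$.
\end{proof}

The next estimate is the core of the paper. Set
\[
\cB=\alpha^2\sup_t\beta(u)+\nu\int_0^T\beta(u)\,dt,\qquad
Y=\E\Big[\alpha^2\sup_t\|\nabla u\|^2+\nu\int_0^T\|\nabla u\|^2dt\Big].
\]

\begin{proposition}\label{prop:wall}
For all $\alpha\in(0,1]$ and $\nu,\tn\in[0,1]$,
\[
\E\,\cB\le C\Big(\alpha+\frac\nu\alpha+\tn\Big)^{1/2}Y^{1/2}+C\big(\alpha^6\E\|q_0\|^2\big)^{1/8}Y^{3/8}.
\]
\end{proposition}

\begin{proof}
Let $\varepsilon=\alpha+\nu/\alpha=\alpha(1+\lambda)$ and $\theta=\tn/\varepsilon$, so that $\tn/\alpha=\theta(1+\lambda)$. Put $y(t)=\E\|q(t)\|^2$ and $z(t)=\E\|\omega(t)\|^2$. The definition of $Y$ gives
\begin{equation}\label{zY}
\alpha^2\sup_tz\le Y,\qquad\alpha^2(1+\lambda)\int_0^Tz\,dt\le CY .
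\end{equation}

\emph{Step 1: the potential vorticity.} By Lemma \ref{lem:S} and Young's inequality, the drift in \eqref{enstrophy} is at most
\begin{equation}\label{drift}
-\lambda\|q\|^2+\lambda\|\omega\|^2+C\theta(1+\lambda)\|\omega\|(\|\omega\|+\|q\|)
\le\frac{1-\lambda}2\|q\|^2+C(1+\lambda)(1+\theta^2)\|\omega\|^2 .
\end{equation}
The stochastic integral in \eqref{enstrophy} is a martingale. So $y$ is absolutely continuous and $y'\le\frac{1-\lambda}2y+C(1+\lambda)(1+\theta^2)z$. It follows that
\begin{equation}\label{ybound}
y(t)\le Ce^{-\lambda t/2}y(0)+y_1(t),\qquad y_1(t):=C(1+\lambda)(1+\theta^2)\int_0^te^{-\lambda(t-s)/2}z(s)\,ds .
\end{equation}
Using $(1+\lambda)\int_0^Te^{-\lambda t/2}dt\le T+2$ and \eqref{zY}, we get
\begin{equation}\label{y1}
\int_0^Ty_1\,dt\le C(1+\theta^2)\int_0^Tz\,dt,\qquad\alpha^2\sup_ty\le C\alpha^2y(0)+C(1+\theta^2)Y .
\end{equation}
By the Burkholder-Davis-Gundy inequality and Lemma \ref{lem:S}, the expected supremum of the martingale in \eqref{enstrophy} is at most
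\[
C\,\E\Big[\sup_t\|\omega\|\Big(\int_0^T(\|\omega\|+\|q\|)^2dt\Big)^{1/2}\Big]\le C\,\E\sup_t\|\omega\|^2+C\sup_ty .
\]
We integrate \eqref{enstrophy} and use this bound together with \eqref{drift}, \eqref{zY} and \eqref{y1}. The result is
\begin{equation}\label{supq}
\alpha^2\E\sup_t\|q\|^2\le C\alpha^2y(0)+C(1+\theta^2)Y .
\end{equation}

\emph{Step 2: the elastic part of $\cB$.} By H\"older's inequality and \eqref{supq},
\begin{align*}
\alpha^2\E\sup_t\beta(u)&\le\alpha^{1/2}\Big(Y^{1/2}+Y^{3/8}\big(\alpha^2\E\sup_t\|q\|^2\big)^{1/8}\Big)\\
&\le C\alpha^{1/2}(1+\theta^{1/4})Y^{1/2}+C(\alpha^6y(0))^{1/8}Y^{3/8}.
\end{align*}

\emph{Step 3: the viscous part of $\cB$.} We may assume $\nu>0$. H\"older's inequality gives $\E\beta(u)\le\alpha^{-1/2}(z^{1/2}+z^{3/8}y^{1/8})$. By \eqref{ybound}, \eqref{y1} and \eqref{zY},
\begin{align*}
\nu\,\E\int_0^T\beta(u)\,dt
&\le\frac{C\nu}{\alpha^{1/2}}(1+\theta^{1/4})\Big(\int_0^Tz\,dt\Big)^{1/2}
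+\frac{C\nu}{\alpha^{1/2}}\Big(\frac Y{\alpha^2}\Big)^{3/8}y(0)^{1/8}\int_0^Te^{-\lambda t/16}dt\\
&\le C\Big(\frac\nu\alpha\Big)^{1/2}(1+\theta^{1/4})Y^{1/2}+C(\alpha^6y(0))^{1/8}Y^{3/8},
\end{align*}
where we used $\nu/\lambda=\alpha^2$.

We add the last two estimates and note that $\varepsilon^{1/2}\theta^{1/4}=(\varepsilon\tn)^{1/4}\le(\varepsilon+\tn)^{1/2}$.
\end{proof}

The term involving $q_0$ is controlled by the data. Indeed $\|q_0\|\le\|\nabla u_0\|+C\alpha^2\|u_0\|_{H^3}$, and $(\alpha^4a)^{1/5}\le\alpha+a$ for $a\ge0$. Hence
\begin{equation}\label{q0}
\big(\alpha^6\E\|q_0\|^2\big)^{1/5}\le C(I^\alpha+\alpha).
\end{equation}

\section{Proof of the Main Results}\label{sec:proof}

\subsection{The Relative Energy}

We call a deterministic field $\phi$ \emph{admissible} if $\phi\in C([0,T];H\cap H^3)\cap C^1([0,T];H^2)$. It need not vanish on $\partial D$. For such $\phi$ define
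\begin{align*}
\Lambda_\phi(t)&=\alpha^2\la\Delta u,\phi\ra\Big|_0^t+\int_0^t\la\Delta u,\nu\phi-\alpha^2\partial_s\phi\ra\,ds,\\
M_\phi(t)&=-\sqrt{\tn}\sum_k\int_0^t\la u,\sigma_k\cdot\nabla\phi\ra\,dW^k .
\end{align*}
We apply the product rule to $\la Pv,\phi\ra=\la u,\phi\ra-\alpha^2\la\Delta u,\phi\ra$. With \eqref{spde}, \eqref{skew} and Lemma \ref{lem:nl} it gives
\begin{equation}\label{test}
\la u,\phi\ra\Big|_0^t=\Lambda_\phi(t)+M_\phi(t)+\int_0^t\Big(\la u,\partial_s\phi+u\cdot\nabla\phi\ra+\alpha^2\cN(u,\phi)+\tn\la Fu,\phi\ra\Big)ds .
\end{equation}
By \eqref{wall},
\begin{equation}\label{LB}
\sup_t|\Lambda_\phi|\le C_\phi\,\cB .
\end{equation}
For a field $U$ we write $\cE_U(t)=\|u(t)-U(t)\|^2+\alpha^2\|\nabla u(t)\|^2$.

\begin{lemma}\label{lem:rel}
Let $U$ be an admissible solution of the Euler equations. Almost surely, for $0\le t_0\le t\le T$,
\begin{equation}\label{rel}
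\cE_U(t)+2\nu\int_{t_0}^t\|\nabla u\|^2ds\le\big(\cE_U(t_0)+\cR_U\big)\exp\int_{t_0}^t\big(2+4\|\nabla U\|_{L^\infty}\big)ds,
\end{equation}
where the random variable $\cR_U\ge0$ satisfies
\begin{equation}\label{rem}
\E\,\cR_U\le4\,\E\sup_t|\Lambda_U|+C_U\Big(\tn\,\E\sup_t\|u-U\|^2\Big)^{1/2}+C_U(\alpha^2+\tn)\big(1+\E\|u_0\|_V^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\cE_U=\|u\|_V^2+\|U\|^2-2\la u,U\ra$, and $\|U\|$ is constant in time. The Euler equations give
\[
\la u,\partial_tU+u\cdot\nabla U\ra=\la u,(u-U)\cdot\nabla U\ra=\la u-U,(u-U)\cdot\nabla U\ra .
\]
So \eqref{energy} and \eqref{test} imply
\begin{align*}
\cE_U(t)+2\nu\int_{t_0}^t\|\nabla u\|^2ds={}&\cE_U(t_0)-2(\Lambda_U+M_U)\Big|_{t_0}^t\\
&-2\int_{t_0}^t\Big(\la u-U,(u-U)\cdot\nabla U\ra+\alpha^2\cN(u,U)+\tn\la Fu,U\ra\Big)ds .
\end{align*}
By \eqref{N1}, \eqref{N2} and Young's inequality,
\[
|\cN(u,U)|\le(2\|\nabla U\|_{L^\infty}+1)\|\nabla u\|^2+C_U\|u\|^2 .
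\]
By Lemma \ref{lem:F}, $|\la Fu,U\ra|\le C_U\|u\|$. Gr\"onwall's lemma, applied to each path, now gives \eqref{rel} with
\[
\cR_U=4\sup_t|\Lambda_U|+4\sup_t|M_U|+C_U(\alpha^2+\tn)\big(1+\sup_t\|u\|^2\big).
\]
Since $\la U,\sigma_k\cdot\nabla U\ra=0$, we may replace $u$ by $u-U$ in $M_U$. The Burkholder-Davis-Gundy inequality and \eqref{energy} then yield \eqref{rem}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{rate}}

\begin{proof}[Proof of Theorem \ref{rate}]
The solution $\ub$ is admissible by Theorem \ref{thm:euler}. We have $Y\le Z$, and $Z$ is finite by \eqref{energy}. Moreover $\E\,\cE_{\ub}(0)\le I^\alpha$ and $\E\|u_0\|_V^2\le2I^\alpha+2\|\ub_0\|^2$. We apply Lemma \ref{lem:rel} with $U=\ub$ and $t_0=0$, and bound $\Lambda_{\ub}$ by \eqref{LB}, Proposition \ref{prop:wall} and \eqref{q0}. This gives
\[
Z\le C_{\ub}\Big(I^\alpha+\alpha^2+\tn+\Big(\alpha+\frac\nu\alpha+\tn\Big)^{1/2}Z^{1/2}+(I^\alpha+\alpha)^{5/8}Z^{3/8}\Big).
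\]
Young's inequality absorbs the powers of $Z$ into the left-hand side.
\end{proof}

To reach data with bounded vorticity we approximate $\ub$ by smooth solutions on short time intervals, in the spirit of Yudovich's uniqueness argument.

\begin{lemma}\label{lem:red}
Assume Hypothesis \ref{H3}. If
\begin{equation}\label{Lto0}
\lim_{\alpha\to0}\E\sup_t|\Lambda_\phi|=0\quad\text{for every admissible }\phi,
\end{equation}
then $Z\to0$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\|\curl\ub_0\|_{L^\infty}$. By \eqref{data} and \eqref{energy}, $\E\sup_t\|u\|_V^2$ stays bounded. Hence \eqref{rem} and \eqref{Lto0} show that $\E\,\cR_U\to0$ for every fixed admissible Euler solution $U$.

Suppose that $\E\,\cE_{\ub}(t_0)\to0$ for some $t_0\in[0,T)$. This is true for $t_0=0$. Let $\xi$ be $\curl\ub(t_0)$, extended by zero. For $\eta\in(0,1/2]$ let $U^\eta$ be the Euler solution on $[0,T]$ whose vorticity at time $t_0$ is $(j_\eta*\xi)|_D$. It exists and is admissible by Theorem \ref{thm:euler} and time reversibility. Using stream functions,
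\[
\|U^\eta(t_0)-\ub(t_0)\|=\sup\big\{\la\xi,j_\eta*\varphi-\varphi\ra:\ \varphi\in H^1_0(D),\ \|\nabla\varphi\|\le1\big\}\le C\eta .
\]
We also have $\|j_\eta*\xi\|_{L^\infty}\le\|\curl\ub_0\|_{L^\infty}$ and $\|\nabla j_\eta*\xi\|_{L^\infty}\le C/\eta$. By Theorem \ref{thm:euler}(3) there is $L>0$, independent of $\eta$ and $t_0$, such that
\[
\|\nabla U^\eta(t)\|_{L^\infty}\le L\log(1/\eta)\qquad(t_0\le t\le T).
\]
Let $J=[t_0,t_0+\frac1{4L}]\cap[0,T]$. For $t\in J$ and $U=U^\eta$, the exponential in \eqref{rel} is at most $e^{2T}/\eta$. Since $\limsup_{\alpha\to0}\E\,\cE_{U^\eta}(t_0)\le C\eta^2$, we obtain
\[
\limsup_{\alpha\to0}\E\Big[\sup_J\cE_{U^\eta}+\nu\int_J\|\nabla u\|^2dt\Big]\le C\eta .
\]
The two Euler solutions satisfy $\frac d{dt}\|\ub-U^\eta\|^2\le2\|\nabla U^\eta\|_{L^\infty}\|\ub-U^\eta\|^2$, so $\sup_J\|\ub-U^\eta\|^2\le C\eta$ as well. As $\cE_{\ub}\le2\cE_{U^\eta}+2\|\ub-U^\eta\|^2$ and $\eta$ is arbitrary,
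\[
\lim_{\alpha\to0}\E\Big[\sup_J\cE_{\ub}+\nu\int_J\|\nabla u\|^2dt\Big]=0 .
\]
In particular the argument can be restarted at the right endpoint of $J$. Finitely many steps cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{energy} and \eqref{data}, $Y$ stays bounded. We have $\alpha+\nu/\alpha+\tn\to0$, and $\alpha^6\E\|q_0\|^2\to0$ by \eqref{q0}. So Proposition \ref{prop:wall} gives $\E\,\cB\to0$. Then \eqref{Lto0} holds by \eqref{LB}, and Lemma \ref{lem:red} applies.
\end{proof}

\subsection{Proof of Theorem \ref{kato}}

We use the boundary corrector of \cite{Kato}. An admissible field can be written as $\phi=\nabla^\perp\psi$ with $\psi\in C([0,T];H^4\cap H^1_0)\cap C^1([0,T];H^3)$. By Sobolev embedding, $\nabla\psi$, $\nabla^2\psi$ and $\nabla\partial_t\psi$ are bounded, and $|\psi|+|\partial_t\psi|\le C_\phi\rho$. Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For small $\delta$ put
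\[
b=\nabla^\perp\big(\chi(\rho/\delta)\psi\big).
\]
Then $b$ is admissible, $b=0$ outside $\Gamma_\delta$, and $\phi-b$ vanishes near $\partial D$. The Leibniz rule gives
\begin{equation}\label{b1}
|b|+|\partial_tb|+\delta|\nabla b|\le C_\phi,\qquad|\nabla^2b|\le C_\phi(\delta^{-2}+|\nabla^2\phi|),\qquad|\nabla\partial_tb|\le C_\phi(\delta^{-1}+|\nabla\partial_t\phi|).
\end{equation}
Consequently
\begin{equation}\label{b2}
\|b\|+\|\partial_tb\|+\|\rho\nabla b\|+\|\rho^2\nabla^2b\|\le C_\phi\delta^{1/2},\qquad\|\nabla b\|+\|\nabla\partial_tb\|\le C_\phi\delta^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{kato}]
Assume \eqref{conv}. By \eqref{energy} and the conservation of $\|\ub\|$,
\[
\alpha^2\|\nabla u(t)\|^2+2\nu\int_0^t\|\nabla u\|^2ds=\big(\|u_0\|_V^2-\|\ub_0\|^2\big)+\big(\|\ub(t)\|^2-\|u(t)\|^2\big).
\]
The expected supremum of the right-hand side tends to zero by \eqref{data} and \eqref{conv}. Hence $Z\to0$. It is clear that $Z\to0$ implies both \eqref{conv} and \eqref{katocond}.

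It remains to show that \eqref{katocond} implies $Z\to0$. Every sequence $\alpha_n\to0$ has a subsequence along which either $\nu/\alpha\to0$ or $\alpha\le a\nu$ for a fixed $a$. In the first case Theorem \ref{main} applies. In the second we verify \eqref{Lto0}, allowing constants to depend on $\phi$, $a$, $c$ and a bound for $\E\|u_0\|_V^2$.

Let $\delta=c\nu$, let $\kappa$ be the quantity under the limit in \eqref{katocond}, and split $\Lambda_\phi=\Lambda_{\phi-b}+\Lambda_b$. In $\Lambda_{\phi-b}$ we can integrate by parts once without boundary terms. By \eqref{b2} and \eqref{energy},
\[
\E\sup_t|\Lambda_{\phi-b}|\le C\big(\alpha\delta^{-1/2}+\nu^{1/2}+(\nu/\delta)^{1/2}\kappa^{1/2}\big)\le C(\nu^{1/2}+\kappa^{1/2}).
\]
To estimate $\Lambda_b$ we use \eqref{test} with $b$ as test field and bound all the other terms. By \eqref{b2}, \eqref{skew}, Lemma \ref{lem:F} and the Burkholder-Davis-Gundy inequality, the terms $\la u,b\ra$, $\la u,\partial_tb\ra$, $\tn\la Fu,b\ra$ and $M_b$ contribute at most $C\delta^{1/2}$. For the remaining two we use \eqref{b1}, \eqref{N1}, \eqref{N2} and the Poincar\'e inequality $\|u\|_{L^2(\Gamma_\delta)}\le C\delta\|\nabla u\|_{L^2(\Gamma_\delta)}$. They give
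\[
|\la u,u\cdot\nabla b\ra|+\alpha^2|\cN(u,b)|\le C\Big(\delta+\frac{\alpha^2}\delta\Big)\|\nabla u\|^2_{L^2(\Gamma_\delta)}+C\alpha^{1/2}\|u\|_V^2 .
\]
Since $\delta+\alpha^2/\delta\le C\nu$, we conclude that
\[
\E\sup_t|\Lambda_b|\le C(\nu^{1/2}+\kappa+\alpha^{1/2}).
\]
Thus \eqref{Lto0} holds, and Lemma \ref{lem:red} gives $Z\to0$ along the subsequence. As the original sequence was arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

\begin{proof}
Here constants may depend on $\ub_0$ and on the fields $\sigma_k$.

(1) The field $u_0=R\ub_0$ minimizes $\|w-\ub_0\|^2+\alpha^2\|\nabla w\|^2$ over $w\in V$. We compare it with $w=\ub_0-b$, where $b$ is the corrector of $\ub_0$ with $\delta=\alpha$. By \eqref{b2} the minimum is at most $C\alpha$. In particular $\|\nabla u_0\|\le C\alpha^{-1/2}$. Since $q_0=\curl\ub_0$, estimate \eqref{H3bound} gives $\|u_0\|_{H^3}\le C\alpha^{-5/2}$. Hence $I^\alpha\le C\alpha$.

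(2) Since $u(t)$ vanishes on $\partial D$, inequality \eqref{trace} gives, for every $t$,
\[
\|\ub(t)\|_{L^2(\partial D)}^2\le C\|u(t)-\ub(t)\|\,\|u(t)-\ub(t)\|_{H^1}\le C\alpha^{-1}\cE_{\ub}(t)+C\alpha .
\]
At any time at which the left-hand side is positive, in particular at $t=0$, it follows that $\alpha\le C\cE_{\ub}(t)$ for small $\alpha$.

(3) We may assume $Z\le1$, so that $\E\sup_t\|u\|^2\le C$. By density there is a divergence free $\phi\in C_c^\infty(D;\mathbb R^2)$ with $\la\ub_0,\sigma_k\cdot\nabla\phi\ra=-\la G_k\ub_0,\phi\ra\ne0$. Define $\overline M$ like $M_\phi$, with $\ub$ in place of $u$. Then $\overline M(t)$ is a centred Gaussian variable. By the continuity of $\ub$ there are $c_1,t_1>0$ such that
\[
\E|\overline M(t)|\ge c_1\sqrt{\tn t}\qquad(t\le t_1).
\]
The It\^o isometry gives $\E|M_\phi(t)-\overline M(t)|\le CZ^{1/2}$.

We now subtract from \eqref{test} the identity $\la\ub,\phi\ra|_0^t=\int_0^t\la\ub,\ub\cdot\nabla\phi\ra\,ds$. Since $\la\Delta u,\phi\ra=\la u,\Delta\phi\ra$, we have $\E|\Lambda_\phi(t)|\le C(\alpha^2+\nu)$. Moreover $|\cN(u,\phi)|\le C\|\nabla u\|^2$ and, by Lemma \ref{lem:F}, $|\la Fu,\phi\ra|\le C\|u\|$. Solving for $M_\phi(t)$, we arrive at
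\[
c_1\sqrt{\tn t}\le C(Z^{1/2}+\alpha^2+\nu)+C\tn t\qquad(t\le t_1).
\]
Because $\tn\le1$, a small fixed $t$ allows us to absorb the last term. This proves (3).

The final assertion follows from (1), (2), (3) and Theorem \ref{rate}.
\end{proof}

\section{The Case of Additive Noise}\label{sec:add}

We finally consider
\begin{equation}\label{add}
d(Pv)=\big(\nu Au-P(qu^\perp)\big)dt+\sqrt{\tn}\sum_k\sigma_k\,dW^k,\qquad u(0)=u_0^\alpha ,
\end{equation}
with $\nu>0$. This equation has a unique solution with the regularity required in Definition \ref{def}, see \cite{RS} and \cite[Section 6]{Luo}. In the latter the inviscid limit is obtained for $\nu,\tn=O(\alpha^2)$.

\begin{theorem}
Theorems \ref{main}, \ref{rate} and \ref{kato} hold for the solutions of \eqref{add}.
\end{theorem}

\begin{proof}
The noise enters the previous proofs in three places.

\emph{The energy.} The right-hand side of \eqref{energy} acquires the terms
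\[
\tn t\sum_k\la R\sigma_k,\sigma_k\ra+2\sqrt{\tn}\sum_k\int_0^t\la\sigma_k,u\ra\,dW^k .
\]
The first is at most $C\tn$. By the Burkholder-Davis-Gundy inequality,
\[
\E\Big[\sup_t\|u\|_V^2+\nu\int_0^T\|\nabla u\|^2dt\Big]\le C(1+\E\|u_0\|_V^2).
\]
This replaces \eqref{energy} wherever it served as an upper bound. Under Hypothesis \ref{H3} the expected supremum of the new terms is $O(\sqrt{\tn})$, so the first step in the proof of Theorem \ref{kato} remains valid.

\emph{The potential vorticity.} The proof of \eqref{enstrophy} applies with $f=\lambda(\omega-q)$ and $g_k=\sqrt{\tn}\curl\sigma_k$. The drift is now at most $-\lambda\|q\|^2+\lambda\|\omega\|^2+C$, and the martingale integrands are bounded by $Cs_k\|q\|$. Thus the proof of Proposition \ref{prop:wall} works with $\theta=0$ and with $1+\|\omega\|^2$ in place of $\|\omega\|^2$. Its conclusion holds with $Y+\alpha^2+\nu$ in place of $Y$. Since $\alpha^2+\nu\le\alpha+\nu/\alpha$, this does not affect the proofs of Theorems \ref{main} and \ref{rate}.

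\emph{The relative energy.} In \eqref{test} the term with $F$ disappears, and $M_\phi=\sqrt{\tn}\sum_k\int_0^\cdot\la\sigma_k,\phi\ra\,dW^k$. In particular $\E\sup_t|M_b|\le C_\phi\delta^{1/2}$, as before. The identity for $\cE_U$ in Lemma \ref{lem:rel} has an additional drift bounded by $C\tn$, and its martingale part is $2\sqrt{\tn}\sum_k\int\la\sigma_k,u-U\ra\,dW^k$. Hence \eqref{rel} and \eqref{rem} still hold.

All the other steps are unchanged.
\end{proof}

\end{document}
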